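\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\tors}{\mathrm{torsion}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\title{Picard groups of the projective moduli spaces of semistable sheaves on singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

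\begin{document}
\maketitle

\begin{abstract}
We determine the Picard group of the projective moduli space $U$ of semistable torsion-free sheaves of rank $n\ge2$ and degree $d$ on any polarised stable complex curve $Y$. Its identity component is the generalised Jacobian of $Y$, and its N\'eron--Severi group is generated by theta bundles and by classes from the Albanese variety of $Y$. For an integral curve of arithmetic genus at least $2$ with arbitrary singularities, we determine the N\'eron--Severi group of $U$, the Picard group of its seminormalisation, and the Picard group of $U$ up to a vector group. For a very general irreducible curve with a given positive number of nodes, $U$ has Picard number one.
\end{abstract}

\section{Introduction}

Drezet and Narasimhan \cite{DN} showed that the moduli space of semistable bundles of rank $n\ge2$ and degree $d$ on a smooth curve of genus at least $2$ has Picard group $\Pic J\oplus\Z$. The first summand is pulled back from the Jacobian by the determinant, and the second is generated by a theta bundle. On a singular curve $Y$ the projective moduli space $U=U(n,d)$ parametrises torsion-free sheaves \cite{New,Ses}. For $Y$ irreducible and nodal, Bhosle \cite{B99,B04} obtained the same formula for the open subset $U'$ of vector bundles, assuming geometric genus at least $2$ when $n\ge3$. This does not determine $\Pic U$, because the boundary is a divisor along which $U$ is not normal.

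Work on the boundary has concentrated on ranks $1$ and $2$. Bhosle treated boundary strata in rank $2$ for one node \cite{B04}, and later the compactified Jacobian and some subschemes associated to the moduli space in rank $2$ and odd degree \cite{B08}. Das \cite{Das} recently studied the Picard group of Gieseker's compactification for rank $2$, degree $1$ and one node. In rank $1$, the identity component of the Picard scheme of the compactified Jacobian is the generalised Jacobian when the singularities are planar \cite{EGK,Ar,MRV}. Fringuelli \cite{Fr} solved a different problem, in which the curve varies over $\overline{\mathcal M}_g$ and the moduli stack is smooth.

Here we compute $\Pic U$ itself, for all ranks $n\ge2$ and all degrees. Let $J=\Pic^0Y$. The determinant of cohomology gives a homomorphism $\beta\colon J\to\Pic^0U$ and a lattice $\Theta$ of theta bundles on $U$ (see \ref{bundles}). If $Y$ is irreducible, then $\Theta=\Z\theta$. If $Y$ has $v$ components and all semistable sheaves are stable, then $\Theta\approx\Z^v$. Let $Y\to\Alb Y$ be the universal morphism from $Y$ to an abelian variety. For example, if $Y$ is obtained from a smooth irreducible curve $X$ by gluing pairs $x_j,z_j$, then $\Alb Y$ is the quotient of the Jacobian $J_X$ by the Zariski closure of the subgroup generated by the $x_j-z_j$.

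\begin{thm}\label{T1}
Let $Y$ be a stable curve with any polarisation, and let $n\ge2$. Then
\begin{enumerate}
\item[\rm(a)] $\beta\colon J\to\Pic^0U$ is an isomorphism,
\item[\rm(b)] $\NS U=\NS(\Alb Y)\oplus\Theta$.
\end{enumerate}
In particular $\Pic U\approx J\oplus\NS(\Alb Y)\oplus\Theta$.
\end{thm}

For smooth $Y$ this is the formula of \cite{DN}. In the next theorem there is no restriction on the singularities or on the geometric genus. The superscript $\sn$ denotes seminormalisation.

\begin{thm}\label{T2}
Let $Y$ be an integral projective curve of arithmetic genus at least $2$, and let $n\ge2$. Then
\begin{enumerate}
\item[\rm(a)] $\beta$ is a closed immersion and $\Pic^0U=J\times V$, where $V$ is a vector group,
\item[\rm(b)] $\NS U=\NS(\Alb Y)\oplus\Z\theta$,
\item[\rm(c)] $\Pic^0U^{\sn}\approx\Pic^0Y^{\sn}$ and $\NS U^{\sn}=\NS(\Alb Y^{\sn})\oplus\Z\theta$.
\end{enumerate}
\end{thm}

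In both theorems $\Alb U=\Alb Y$, and $\NS(\Alb Y)$ is embedded by the Albanese map of $U$. The group $V$ vanishes for nodal curves. We do not determine it for other singularities.

Thus, for integral $Y$, the variety $U$ has Picard number one exactly when $\Alb Y=0$. This never happens for a smooth curve, but it is the usual situation for a singular one (Corollary \ref{one}). Then $U$ has no fibration at all, and in particular the determinant map of $U'$ does not extend to $U$.

Both theorems are deduced from a topological one.

\begin{thm}\label{T3}
Under the hypotheses of either theorem, $U$ is connected and
\begin{enumerate}
\item[\rm(a)] $\beta$ induces an isomorphism $H^1(Y,\Z)\to H^1(U,\Z)$,
\item[\rm(b)] $H^2(U,\Z)=\wedge^2H^1(U,\Z)\oplus\Theta$.
\end{enumerate}
\end{thm}

For a smooth curve one discards the unstable locus by estimating its codimension \cite{AB,DN}. This is not possible here. The parameter spaces are singular, and the unstable locus may contain whole irreducible components. We use Braden's hyperbolic localisation \cite{Br} to replace the codimension by the dimension of an extension group, for which we prove a uniform lower bound in \S2. In \S3 we then approximate the stack of all torsion-free sheaves by Quot schemes, as Bifet, Ghione and Letizia \cite{BGL} did for smooth curves. The Picard groups are computed in \S4.

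\medskip
\noindent\emph{Notation.} We work over $\C$. Varieties are reduced but possibly reducible, and $U$ carries its reduced structure. Cohomology without stated coefficients is integral. The curve $Y$ is projective of arithmetic genus $g_Y\ge2$, and is either integral or stable in the sense of Deligne and Mumford. Let $\pi\colon X\to Y$ be its normalisation. If $Y$ is integral, $g$ is the genus of $X$.

Let $Y_1,\dots,Y_v$ be the components of $Y$, and let $p_i\in Y_i$ be non-singular points of $Y$. The polarisation is $H=\sum w_ip_i$ with integers $w_i>0$; take $w_1=1$ if $v=1$. For a sheaf $F$ of rank $r_i(F)$ on $Y_i$, put $r(F)=\sum w_ir_i(F)$ and $\mu(F)=\chi(F)/r(F)$. Stability refers to $\mu$. A sheaf has \emph{type} $(n,\chi)$ if all $r_i(F)=n$ and $\chi(F)=\chi$. We put $\chi=d+n(1-g_Y)$ and write $\cU$ for the stack of semistable torsion-free sheaves of type $(n,\chi)$. Its moduli space is $U$. For a flat family $\cF$ of torsion-free sheaves parametrised by $S$ and a non-singular point $p\in Y$, we have the line bundles
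\[
\lambda=(\det R\mathrm{pr}_{S*}\cF)^{-1},\qquad \rho_p=\det(\cF|_{S\times p}).
\]

\section{Torsion-free sheaves and their extensions}

\begin{para}\label{dual}
Let $\omega$ be the dualising sheaf of $Y$, and put $F^\dagger=\sHom(F,\omega)$. On torsion-free sheaves this is an exact duality, with $\mathcal Ext^i(F,\omega)=0$ for $i>0$ and $\chi(F^\dagger)=-\chi(F)$. It preserves stability and semistability, and takes flat families to flat families \cite[Theorem 1.10]{AK}. For torsion-free $E$ and $F$ one has $R\Hom(E,F)=R\Hom(E\otimes^LF^\dagger,\omega)$. The higher Tor sheaves have finite support, so Serre duality gives
\begin{equation}\label{serre}
\Ext^1(E,F)=H^0(E\otimes F^\dagger)^*,\qquad \Hom(E,F)=H^1(E\otimes F^\dagger)^*.
\end{equation}
Also
\begin{equation}\label{shom}
\sHom(E,F)=(E\otimes F^\dagger/\tors)^\dagger .
\end{equation}
\end{para}

For irreducible nodal curves there is an exact formula for $\dim\Ext^1-\dim\Hom$ \cite[Lemma 2.5]{B06}. The following inequalities replace it for arbitrary singularities.

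\begin{lem}\label{tensor}
Let $Y$ be integral, and let $E,G$ be torsion-free of ranks $a,b$. Put $\kappa=b\chi(E)+a\chi(G)$.
\begin{enumerate}
\item[\rm(1)] $\chi(E\otimes G/\tors)\ge\kappa+ab(g-1)$.
\item[\rm(2)] If at each point one of $E,G$ is locally free, then $E\otimes G$ is torsion-free and $\chi(E\otimes G)=\kappa+ab(g_Y-1)$.
\item[\rm(3)] $\chi(E\otimes G)\ge\kappa+ab$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell$ for length and $\nu$ for the minimal number of generators. At a singular point $y$, let $\tilde\cO_y$ be the normalisation of $\cO_y$. Put $\delta_y=\ell(\tilde\cO_y/\cO_y)$, and let $m_y=\nu(\tilde\cO_y)\ge2$ be the multiplicity. The free $\tilde\cO_y$-module $G_y\otimes\tilde\cO_y/\tors$ is generated by $G_y$. Since $\C$ is infinite, it has a basis contained in $G_y$. Let $G_0\subset G$ be the locally free subsheaf which is generated by such a basis at each singular point and equals $G$ elsewhere. We take $G_{0,y}=G_y$ if $G_y$ is free.

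The module $T_y=G_y/G_{0,y}$ is a submodule of $(\tilde\cO_y/\cO_y)^b$, of colength $c_y=b\delta_y-\ell(T_y)\ge0$. Riemann--Roch gives $\deg G_0=\chi(G)+b(g-1)+\sum c_y$, so
\[
\chi(E\otimes G_0)=b\chi(E)+a\deg G_0=\kappa+ab(g-1)+a\sum_y c_y .
\]
The torsion-free sheaf $E\otimes G_0$ injects into $E\otimes G/\tors$ with cokernel of finite length. This proves (1). Its cokernel in $E\otimes G$ is $\bigoplus E_y\otimes T_y$. Hence
\[
\chi(E\otimes G)=\kappa+ab(g-1)+\sum_y\epsilon_y,\qquad \epsilon_y=ac_y+\ell(E_y\otimes T_y).
\]
If $E_y$ or $G_y$ is free, then $\epsilon_y=ab\delta_y$. This proves (2).

In general $\ell(E_y\otimes T_y)\ge\nu(E_y)\nu(T_y)\ge a\nu(T_y)$, and
\[
c_y+\nu(T_y)\ge\nu\bigl((\tilde\cO_y/\cO_y)^b\bigr)=b(m_y-1).
\]
So $\epsilon_y\ge ab(m_y-1)$, and (3) follows when $g+\sum(m_y-1)\ge2$.

Since $g_Y\ge2$, the only other case is that $g=0$ and there is a single singular point $y$, with $m_y=2$ and $\delta=\delta_y\ge2$. Then $\hat\cO_y=\C[[u,z]]/(z^2-u^k)$ with $k=2\delta$ or $2\delta+1$, and $\tilde\cO_y/\cO_y\approx\hat\cO_y/(z,u^\delta)$. So $T_y$ is a direct sum of modules $\hat\cO_y/(z,u^i)$ with $i\le\delta$. The space $\hat E_y/u^i\hat E_y$ has dimension $2ai$, and $z$ acts on it with square zero. The cokernel of $z$ therefore has dimension at least $ai$. It follows that $\ell(E_y\otimes T_y)\ge a\ell(T_y)$, so $\epsilon_y\ge ab\delta\ge2ab$. This proves (3).
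\end{proof}

\begin{prop}\label{ext}
Let $F$ be a torsion-free sheaf of type $(n,\chi)$, $n\ge2$, which is not semistable. Let $E$ be its maximal destabilising subsheaf. Then $\Hom(E,F/E)=0$ and
\[
\dim\Ext^1(E,F/E)\ge2 .
\]
\end{prop}

\begin{proof}
The sheaf $E$ is semistable, and all non-zero subsheaves of $F/E$ have slope less than $\mu:=\mu(E)$. This gives the first assertion. Put $G=(F/E)^\dagger$. By \eqref{serre}, the dimension to be estimated is
\[
e=h^0(E\otimes G)=\chi(E\otimes G).
\]
If $Y$ is integral, then $\kappa\ge1$ and Lemma \ref{tensor}(3) applies. Assume now that $Y$ is stable.

Let $X_i$ be the normalisation of $Y_i$, of genus $g_i$. Let $E_i,G_i$ be the pull-backs of $E,G$ to $X_i$ modulo torsion. Their ranks $a_i,b_i$ satisfy $a_i+b_i=n$. Consider a node $y$ with branches on $X_i$ and $X_j$, possibly with $i=j$. The completed stalks of $E$ and $G$ are direct sums of copies of $\hat\cO_y$ and of the rings of the two branches \cite{Ses}. Let $r_y,s_y$ be the numbers of free summands, and put
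\[
a_y=\min(a_i,a_j),\qquad b_y=\min(b_i,b_j),\qquad t_y=|a_i-a_j|.
\]
The tensor product of the rings of the two branches is $\C$. So the torsion of $E\otimes G$ at $y$ has length
\[
\tau_y=(a_y-r_y)(b_y-s_y)+(a_y-r_y+t_y)(b_y-s_y+t_y)\ge t_y^2 .
\]
As $e=h^0(E\otimes G)\ge\sum\tau_y$, we may assume $\sum t_y^2\le1$. Then the $a_i$ are all equal, or take two consecutive values. Since $n\ge2$ and $E,G\ne0$, some $i$ has $a_ib_i>0$.

Put $\xi_i=\chi(E_i)-\mu w_ia_i$ and $\eta_i=\chi(G_i)+\mu w_ib_i$. The sheaf $E\otimes G/\tors$ has colength $r_ys_y$ at $y$ in $\bigoplus\pi_*(E_i\otimes G_i)$. Hence
\begin{equation}\label{e}
e=\sum_i\bigl(b_i\xi_i+a_i\eta_i+a_ib_i(g_i-1)\bigr)+\sum_y(\tau_y-r_ys_y).
\end{equation}
For a set $I$ of components, let $N(I)$ be the set of nodes with both branches in $I$. The image of $E$ in $\bigoplus_{i\in I}\pi_*E_i$ has Euler characteristic $\sum_I\chi(E_i)-\sum_{N(I)}r_y$. Non-zero quotients of $E$ have slope at least $\mu$, and non-zero torsion-free quotients of $G$ have slope greater than $-\mu$. Therefore
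\[
\sum_I\xi_i\ge\sum_{N(I)}r_y,\qquad \sum_I\eta_i\ge\sum_{N(I)}s_y,
\]
and the second inequality is strict if $b_i>0$ for some $i\in I$. Sum the first over the sets $I=\{i:b_i\ge k\}$ and the second over the sets $I=\{i:a_i\ge k\}$, for $k\ge1$. We get
\[
\sum b_i\xi_i\ge\sum b_yr_y,\qquad \sum a_i\eta_i>\sum a_ys_y .
\]
Moreover
\[
b_yr_y+a_ys_y+\tau_y-r_ys_y=a_yb_y+(a_y-r_y+t_y)(b_y-s_y+t_y).
\]
So \eqref{e} gives
\[
e>\sum_ia_ib_i(g_i-1)+\sum_y(a_yb_y+t_y^2).
\]
If all $t_y$ vanish, the right side is $a_1b_1(g_Y-1)\ge1$. Otherwise exactly one node has $t_y\ne0$. It separates $Y$ into two connected curves, on each of which the ranks are constant. Both have arithmetic genus at least $1$, because $Y$ is stable. Each therefore contributes a non-negative amount to the right side, and the separating node contributes at least $1$. In both cases $e\ge2$.
\end{proof}

In the rest of this section $Y$ is integral. We construct two families of semistable sheaves, which will be needed only for Theorem \ref{T2}. The first lemma is the familiar argument for smooth curves.

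\begin{lem}\label{farey}
Let $n\ge2$ and $\gcd(n,\chi)=1$. Write $(n,\chi)=(n_1,\chi_1)+(n_2,\chi_2)$ with $n_1,n_2>0$ and $n_1\chi_2-n_2\chi_1=1$. If $F_i$ is stable of type $(n_i,\chi_i)$, then every non-split extension $0\to F_1\to F\to F_2\to0$ is stable. Stable vector bundles exist for every coprime type.
\end{lem}

\begin{proof}
The decomposition is obtained by solving $n_1\chi\equiv1\pmod n$. If $F$ is not stable, it has a stable subsheaf $G$ with $\mu(G)>\chi/n$. The map $G\to F_2$ is non-zero, so $\mu(G)\le\chi_2/n_2$. Since $n\chi_2-n_2\chi=1$, a fraction strictly between $\chi/n$ and $\chi_2/n_2$ has denominator at least $n+n_2$. Hence $\mu(G)=\mu(F_2)$. Then $G\to F_2$ is an isomorphism and the extension splits.

If the $F_i$ are vector bundles, then $\dim\Ext^1(F_2,F_1)=1+n_1n_2(g_Y-1)\ge2$. The last assertion follows by induction on $n$.
\end{proof}

\begin{lem}\label{curve}
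For every $n\ge1$ and every $\chi$ there is a flat family $\cF$ of semistable sheaves of type $(n,\chi)$, parametrised by $Y$, with the following properties.
\begin{enumerate}
\item[\rm(1)] The sheaf with parameter $y$ is locally free outside $y$.
\item[\rm(2)] $\rho_p\approx\cO_Y(-p)\otimes L$ for all non-singular $p$, with $L$ independent of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By adding constant stable vector bundles of the same slope, we reduce to the coprime case. For $n=1$, take the ideal of the diagonal twisted by a fixed line bundle on the curve. For $n\ge2$ use induction and Lemma \ref{farey}. Let $\cF_1$ be such a family of type $(n_1,\chi_1)$, and let $F_2$ be a stable vector bundle of type $(n_2,\chi_2)$. Since $\Hom(F_2,\cF_{1,y})=0$, the spaces $H^1(F_2^*\otimes\cF_{1,y})$ form a vector bundle of rank at least $2$ on the parameter curve. A general section of a globally generated twist vanishes nowhere, so this bundle has a line sub-bundle $M$. We obtain an extension
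\[
0\to\cF_1\to\cF\to M\boxtimes F_2\to0
\]
which splits on no fibre. It has the required properties.
\end{proof}

\begin{lem}\label{surface}
Let $g\ge1$, $n\ge2$ and $S=Y\times Y$. There is a flat family of torsion-free sheaves of type $(n,\chi)$, parametrised by $S$, with the following properties.
\begin{enumerate}
\item[\rm(1)] It is semistable outside a finite set of non-singular points of $S$.
\item[\rm(2)] $\rho_p\approx(\cO_Y(p)\boxtimes\cO_Y(-p))\otimes L$ for all non-singular $p$, with $L$ independent of $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $(n,\chi)=(n_1,\chi_1)+(n_2,\chi_2)$ as in Lemma \ref{farey} if $\gcd(n,\chi)=1$, and with $n_i>0$ and $\chi_1/n_1=\chi_2/n_2$ otherwise. Apply Lemma \ref{curve} to get a family $\mathcal G$ of type $(n_1,-\chi_1)$ on the first factor of $S$ and a family $\cF_2$ of type $(n_2,\chi_2)$ on the second. Put $\cF_1=\mathcal G^\dagger$. For any line bundle $M$ on $S$, every extension of $\cF_2$ by $\cF_1\otimes M$ satisfies (2). If the slopes are equal, take the direct sum.

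In the coprime case we need an extension which splits at only finitely many points of $S$, all non-singular. Let $F_1,F_2$ be the fibres at $s\in S$. By \eqref{shom} and Lemma \ref{tensor}(1),(2),
\begin{equation}\label{h1}
h^1(\sHom(F_2,F_1))\ge
\begin{cases}
1+n_1n_2(g-1)\ge1&\text{if $s=(y,y)$ with $y$ singular},\\
1+n_1n_2(g_Y-1)\ge2&\text{otherwise}.
\end{cases}
\end{equation}
By boundedness there is a multiple $D$ of $p_1$ with $H^1(\sHom(F_2,F_1)(D))=0$ for all $s$. The spaces $\Hom(F_2,F_1(D)|_D)$ form a vector bundle $\mathcal W$ on $S$. An element of $\mathcal W_s$ defines an extension of $F_2$ by $F_1$, by pull-back of
\[
0\to F_1\to F_1(D)\to F_1(D)|_D\to0 .
\]
The resulting linear map $\mathcal W_s\to\Ext^1(F_2,F_1)$ has image $H^1(\sHom(F_2,F_1))$.

Choose $M$ such that $\Gamma=H^0(S,\mathcal W\otimes M)$ generates $\mathcal W\otimes M$. Each $\phi\in\Gamma$ defines an extension of $\cF_2$ by $\cF_1\otimes M$. Consider the pairs $(\phi,s)$ at which it splits. They form the unstable locus, which is closed. By \eqref{h1} this locus has dimension at most $\dim\Gamma$, and its part over the singular locus of $S$ has dimension less than $\dim\Gamma$. So a general $\phi$ gives (1).
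\end{proof}

\section{The first and second cohomology of $U(n,d)$}

From now on $n\ge2$. In this section we prove Theorem \ref{T3}. The cohomology of a quotient stack means equivariant cohomology.

\begin{para}\label{bundles}
By Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN}, a line bundle on $\cU$ descends to $U$ if and only if $\Aut F$ acts trivially on its fibre at each polystable sheaf $F$. Write $F=\bigoplus G_j^{m_j}$ with distinct stable $G_j$, so that $\Aut F=\prod GL(m_j)$. For $c=(c_0,\dots,c_v)\in\Z^{v+1}$ put
\[
\theta_c=\lambda^{c_0}\otimes\rho_{p_1}^{c_1}\otimes\dots\otimes\rho_{p_v}^{c_v}.
\]
The group $GL(m_j)$ acts on the fibre of $\theta_c$ by the power of the determinant with exponent
\begin{equation}\label{weight}
-c_0\chi(G_j)+\sum_{i\ge1}c_ir_i(G_j).
\end{equation}
Let $\Theta$ be the lattice of those $c$ for which \eqref{weight} vanishes for all $F$ and $j$. For $c\in\Theta$ we regard $\theta_c$ as a line bundle on $U$. If $Y$ is irreducible, $\Theta$ is generated by $\theta=\lambda^{n/h}\otimes\rho_{p_1}^{\chi/h}$, where $h=\gcd(n,d)$. If all semistable sheaves are stable, $\Theta$ is defined by a single equation.

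Let $\mathcal P$ be a Poincar\'e bundle on $J\times Y$. On $\cU\times J$ we have the line bundle
\[
\mathcal N=(\det R\mathrm{pr}_*(\cF\otimes\mathcal P))^{-1}\otimes\lambda^{-1}.
\]
It descends to $U\times J$, since $\chi(G_j\otimes t)=\chi(G_j)$ for $t\in J$. This defines a morphism $\beta\colon J\to\Pic^0U$. Every $t\in J$ has the form $\cO_Y(\sum k_jq_j)$ with non-singular points $q_j$, and then
\begin{equation}\label{beta}
\mathcal N_t\approx\bigotimes_j\rho_{q_j}^{-k_j}.
\end{equation}
So $\beta$ is a homomorphism.
\end{para}

For a large real number $b$, let $\cB=\cB_b\supset\cU$ be the stack of torsion-free sheaves of type $(n,\chi)$ all of whose non-zero subsheaves have slope at most $b$. It is of finite type.

We use Braden's theorem in the following form. Let $\C^*$ act linearly on a projective space, and let $M$ be an invariant locally closed subvariety. Let $Z$ be a union of connected components of the fixed locus of $M$. Let $i^\pm\colon W^\pm\to M$ be the sets of points whose limit in one or the other direction lies in $Z$, with limit maps $p^\pm\colon W^\pm\to Z$. Then
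\begin{equation}\label{braden}
Rp^+_*(i^+)^!\Z_M\approx Rp^-_!\Z_{W^-}.
\end{equation}
This is \cite[Theorem 1 and formula (1)]{Br}, applied to the direct image of $\Z_M$ in an invariant open subset of the projective space in which $M$ is closed.

\begin{prop}\label{lefschetz}
The restriction $H^i(\cB)\to H^i(\cU)$ is bijective for $i\le2$.
\end{prop}

\begin{proof}
After twisting by a multiple of $H$, we may assume that all sheaves in $\cB$ are globally generated and have $H^1=0$. Put $A=\C^\chi$. Then $\cB=[R/GL(A)]$, where $R$ is the open subset of the Quot scheme of $A\otimes\cO_Y$ consisting of quotients $F\in\cB$ with $A\approx H^0(F)$. By the spectral sequence of the Borel construction, it suffices to prove that $H^i(R,R^{ss})=0$ for $i\le3$.

To an unstable $F$ with maximal destabilising subsheaf $E$ attach the pair $(\mu(E),r(E))$. Finitely many pairs occur, and we order them lexicographically. Fix one such pair $\tau$. By properness of relative Quot schemes, the points which are semistable or have pair at most $\tau$ form an open set $M\subset R$, and those with pair $\tau$ form a closed subset $S\subset M$. It is enough to prove
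\begin{equation}\label{local}
H^i_S(M)=0\quad\text{for } i\le3.
\end{equation}

For $F$ in $S$, the sheaf $E\oplus F/E$ belongs to $\cB$. So $E$ and $F/E$ are globally generated and have $H^1=0$. Fix a decomposition $A=A_1\oplus A_2$ with $\dim A_1=\chi(E)$, and put $m=\dim A_1\cdot\dim A_2$. The relative Quot scheme of subsheaves with pair $\tau$ is proper over $M$ and maps bijectively onto $S$. Hence $F\mapsto H^0(E)$ is a continuous equivariant map $f$ from $S$ to a Grassmannian of dimension $m$. Put $W^+=f^{-1}(A_1)$.

Let $\C^*$ act on $A_1$ by scalars and trivially on $A_2$. Let $Z\subset M$ consist of the direct sums of quotients $A_j\otimes\cO_Y\to F_j$, $j=1,2$, with $(\mu(F_1),r(F_1))=\tau$. This is open and closed in the fixed locus, and lies in one weight space of Grothendieck's projective embedding. By the definition of $M$, the sheaf $F_1$ is the maximal destabilising subsheaf of $F_1\oplus F_2$. The two limits of a quotient $F$ are the graded quotients for the subsheaves generated by $A_1$ and by $A_2$. So $W^+$ is exactly the set of points whose first limit lies in $Z$. Let $W^-$ be the corresponding set for the second limit.

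Take a point of $Z$, and let $K_j$ be the kernel of $A_j\otimes\cO_Y\to F_j$. The fibre of $p^-$ over this point consists of the subsheaves of $A\otimes\cO_Y$ which meet $A_2\otimes\cO_Y$ in $K_2$ and project onto $K_1$. Modulo $K_2$, these are the graphs of homomorphisms $K_1\to F_2$. Thus the fibre is the affine space $\Hom(K_1,F_2)$. There is an exact sequence
\[
0\to\Hom(A_1,A_2)\to\Hom(K_1,F_2)\to\Ext^1(F_1,F_2)\to0 .
\]
By Proposition \ref{ext}, the fibre has dimension at least $m+2$. So $Rp^-_!\Z$ is concentrated in degrees at least $2m+4$, and \eqref{braden} gives
\[
H^j_{W^+}(M)=0\quad\text{for }j\le2m+3 .
\]

Let $\mathcal K=i_S^!\Z_M$, an equivariant complex on $S$. The action of the unipotent group $\Hom(A_1,A_2)$ identifies $\C^m\times W^+$ with the inverse image under $f$ of the open cell around $A_1$. On this set $\mathcal K$ is pulled back from $W^+$. Hence $(i^+)^!\Z_M=\mathcal K|_{W^+}[-2m]$, and the stalks of $R^if_*\mathcal K$ are isomorphic to
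\[
H^i(W^+,\mathcal K|_{W^+})=H^{i+2m}_{W^+}(M).
\]
They vanish for $i\le3$. Since $H^i_S(M)=H^i(S,\mathcal K)$, the Leray spectral sequence of $f$ gives \eqref{local}.
\end{proof}

\begin{para}\label{acyclic}
Call a proper surjection $f\colon M'\to M$ of varieties \emph{$1$-acyclic} if all its fibres are connected and have $H^1=0$. By proper base change and the Leray spectral sequence, $f^*$ is then bijective on $H^0$ and $H^1$ and injective on $H^2$. Its image in $H^2(M')$ consists of the classes which vanish on every fibre. It follows that a composite of $1$-acyclic maps is $1$-acyclic.

Put $E_N=\omega(NH)^{\oplus n}$ for $N\gg0$. Let $Q_N$ be the Quot scheme of subsheaves $F\subset E_N$ of colength $k=\chi(E_N)-\chi$. These sheaves have type $(n,\chi)$. Let $\sigma\colon Q_N\to S^kY$ be the map to the symmetric product which sends $F$ to the cycle of $E_N/F$. We study $\sigma$ by modifying $E_N$ at one point at a time, as in \cite{EL}.
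\end{para}

\begin{prop}\label{quot}
The map $\sigma$ is $1$-acyclic, and $H^2(Q_N)=H^2(S^kY)\oplus\Z c_1(\lambda)$.
\end{prop}

\begin{proof}
Let $\Phi_j$ parametrise flags $E_N=F_0\supset F_1\supset\dots\supset F_j$ with $F_{i-1}/F_i\approx\C_{y_i}$ for points $y_i\in Y$. Then $\Phi_j\to\Phi_{j-1}\times Y$ is the projectivisation of the universal sheaf $F_{j-1}$. Its fibres are the projective spaces $\PP(F_{j-1}\otimes\C_y)$, of dimension at least $n-1\ge1$. The class $z_j$ of the tautological line bundle generates $H^2$ of every fibre. It therefore identifies the second direct image of $\Z$ with the constant sheaf $\Z$. By induction, $\Phi_k\to Y^k$ is $1$-acyclic and
\begin{equation}\label{flag}
H^2(\Phi_k)=H^2(Y^k)\oplus\Z z_1\oplus\dots\oplus\Z z_k .
\end{equation}

Fix $\mathbf y\in Y^k$, with cycle $D$. Write $\Phi_{\mathbf y}$ and $Q_D$ for the fibres over $\mathbf y$ and $D$. The fibre of $\Phi_{\mathbf y}\to Q_D$ over $F$ is the variety of composition series of $E_N/F$ with factors in the order $\mathbf y$. At each stage the choices for the next term form a non-empty projective space. So $\Phi_{\mathbf y}\to Q_D$ is $1$-acyclic. Hence $Q_D$ is connected, $H^1(Q_D)=0$, and $H^2(Q_D)$ injects into $H^2(\Phi_{\mathbf y})$.

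Let $\alpha\in H^2(Q_N)$, and let $a_j$ be the coefficient of $z_j$ in its pull-back to $\Phi_k$. If $D$ consists of distinct non-singular points, then $Q_D=(\PP^{n-1})^k$, and $a_j$ is the degree of $\alpha$ on a line in the factor belonging to $y_j$. The points of $D$ can be ordered arbitrarily, so all the $a_j$ equal one integer $a$. The class $c_1(\lambda)$ pulls back to $\sum z_j$. Thus $\alpha-ac_1(\lambda)$ vanishes on each $\Phi_{\mathbf y}$, hence on each $Q_D$, and so comes from $S^kY$. The sum is direct by \eqref{flag}.
\end{proof}

\begin{lem}\label{approx}
Let $\cB'$ be $\cU$ or one of the stacks $\cB_b$. Let $Q_N(\cB')\subset Q_N$ be the open subset where $F\in\cB'$. For $N\gg0$, the map $H^i(\cB')\to H^i(Q_N(\cB'))$ is bijective for $i\le2$.
\end{lem}

\begin{proof}
For $N\gg0$ the spaces $\Hom(F,E_N)=H^0(F^\dagger(NH))^{\oplus n}$ form a vector bundle over $\cB'$, and $Q_N(\cB')$ is the open subset of injective homomorphisms. Choose two non-singular points on each component of $Y$. For $N\gg0$, simultaneous evaluation of homomorphisms at these points is surjective. A non-injective homomorphism has zero determinant at both points of some component. So the non-injective ones have codimension at least $2$ in every fibre.

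It now suffices to prove the following. Let $f\colon\mathcal V\to R$ be a vector bundle over a variety, and let $C\subset\mathcal V$ be closed and of codimension at least $2$ in every fibre. Then $H^i_C(\mathcal V,f^*K)=0$ for $i\le3$ and every bounded constructible complex $K$ in non-negative degrees.

Choose a smooth dense open subset $j\colon R^\circ\to R$ on which the cohomology sheaves of $K$ are locally constant. Let $\iota$ be the inclusion of its complement, and consider the triangle $\iota_*\iota^!K\to K\to Rj_*j^*K$. The complex $\iota^!K$ lies in non-negative degrees, so the assertion holds for the first term by induction on $\dim R$. For the third term, smooth base change reduces it to the manifold $f^{-1}(R^\circ)$. There it holds because $C$ has real codimension at least $4$.
\end{proof}

\begin{prop}\label{stack}
The stack $\cU$ is non-empty and connected, $H^1(\cU)$ has the same rank as $H^1(Y)$, and
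\[
H^2(\cU)=\wedge^2H^1(\cU)\oplus\Z c_1(\lambda)\oplus\bigoplus_{i=1}^v\Z c_1(\rho_{p_i}).
\]
\end{prop}

\begin{proof}
By the Dold--Thom theorem \cite{DT}, $S^\infty Y$ has the homotopy type of $K(H_1(Y),1)\times K(\Z^v,2)$. The maps $S^kY\to S^{k+1}Y$ are injective on homology \cite{Do}. As the limit groups are finitely generated, these maps are bijective on homology in degrees at most $2$ for $k\gg0$. Proposition \ref{quot} now has two consequences for $N'\ge N\gg0$. First, the inclusion $Q_N\subset Q_{N'}$ induces isomorphisms on $H^i$ for $i\le2$. Secondly, $Q_N$ is connected, $H^1(Q_N)\approx H^1(Y)$, and $\wedge^2H^1(Q_N)\to H^2(Q_N)$ is injective with cokernel free of rank $v+1$.

Choose $N$ such that Lemma \ref{approx} also applies to $\cU$. Next choose $\cB$ containing all the sheaves parametrised by $Q_N$. Then choose $N'\ge N$ such that the lemma applies to $\cB$. For $i\le2$ consider the restrictions
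\[
H^i(Q_{N'})\to H^i(Q_{N'}(\cB))\to H^i(Q_N)\to H^i(Q_N(\cU)).
\]
The composite of the first two is bijective. So is the composite of the last two, by Proposition \ref{lefschetz} and Lemma \ref{approx}. Hence all three are bijective. Thus $\cB$, $\cU$ and $Q_N$ have the same cohomology in degrees at most $2$.

It remains to find a basis of $H^2(\cB)/\wedge^2H^1(\cB)\approx\Z^{v+1}$. Let $G$ be a torsion-free sheaf of rank $1$ on $Y_i$. Choose a torsion-free $G'$ such that $G\oplus G'$ has type $(n,\chi)$, and enlarge $\cB$ to contain this sheaf. Scaling $G$ defines a map $B\C^*\to\cB$. The induced map $H^2(\cB)\to\Z$ kills $\wedge^2H^1$, sends $c_1(\lambda)$ to $-\chi(G)$, and sends $c_1(\rho_{p_j})$ to $\delta_{ij}$. Take $\chi(G)=0$ for each $i$, and also $\chi(G)=1$ for $i=1$. We get a homomorphism $H^2(\cB)/\wedge^2H^1(\cB)\to\Z^{v+1}$ which takes our $v+1$ classes to a basis. It is surjective, hence bijective.
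\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $q$ be the map from the Borel construction of $\cU=[R^{ss}/GL(A)]$ to $U$. Over an affine open subset of $U$, the variety $R^{ss}$ retracts onto its Kempf--Ness set, compatibly with the map to $U$ and with the action of the unitary group. The quotient of this set by the unitary group is the given open subset \cite{Nee}. It follows that the stalk of $R^iq_*\Z$ at a polystable sheaf $F$ is $H^i(B\Aut F)$.

The group $\Aut F$ is a product of general linear groups. So $q_*\Z=\Z$ and $R^1q_*\Z=0$, and $H^2(B\Aut F)$ is the character group of $\Aut F$. Hence $U$ is connected, $H^1(U)=H^1(\cU)$, and $H^2(U)$ is the subgroup of $H^2(\cU)$ of classes vanishing on every $B\Aut F$. The classes in $\wedge^2H^1(\cU)$ do so. The class of $\theta_c$ does so exactly when $c\in\Theta$. Now (b) follows from Proposition \ref{stack}.

For (a), note that $\mathcal N$ is defined on $\cB\times J$. A K\"unneth component of $c_1(\mathcal N)$ gives a map
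\[
\gamma\colon H^1(Y)=H_1(J)\to H^1(\cB)=H^1(U)=H_1(\Pic^0U).
\]
Up to sign this is the map induced by $\beta$. Let $I_y$ be the ideal of $y$, and let $F'$ be a fixed vector bundle such that $I_y\oplus F'$ has type $(n,\chi)$. For $\cB$ large enough, $y\mapsto I_y\oplus F'$ defines a map $a\colon Y\to\cB$. By \eqref{beta}, $a^*\mathcal N_t\approx t$ for all $t\in J$. So $a^*\gamma$ is bijective. Thus $\gamma$ is a split injection between free abelian groups of the same rank, and it is bijective.
\end{proof}

\section{Pic and NS of $U(n,d)$}

\begin{para}
Let $Z$ be a connected projective variety. The exponential sequence gives
\[
\Pic^0Z=H^1(Z,\cO)/H^1(Z),\qquad \NS Z=\ker\bigl(H^2(Z)\to H^2(Z,\cO)\bigr),
\]
where $\NS Z=\Pic Z/\Pic^0Z$. Since $\Pic^0Z$ is divisible, $\Pic Z\approx\Pic^0Z\oplus\NS Z$.

Let $B$ be the largest abelian subvariety of $\Pic^0Z$. Pointed morphisms from $Z$ to an abelian variety correspond to homomorphisms from its dual to $\Pic^0Z$. So $\Alb Z$ is the dual of $B$. The Albanese map identifies $H^1(\Alb Z,\cO)$ with $\operatorname{Lie}B$, and $H^1(\Alb Z)$ with $H^1(Z)\cap\operatorname{Lie}B$.
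\end{para}

\begin{lem}\label{alb}
If $\alpha\in\wedge^2H^1(Z)$ maps to zero in $\wedge^2H^1(Z,\cO)$, then its image in $H^2(Z)$ is the pull-back of an element of $\NS(\Alb Z)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset H^1(Z)$ be the smallest saturated sublattice with $\alpha\in\wedge^2\Gamma$. Then $\alpha$ is a non-degenerate alternating form on $\Gamma_\C^*$, of dimension $2r$ say. Let $W$ be the complex span of $\Gamma$ in $H^1(Z,\cO)$. By hypothesis $W^*\subset\Gamma_\C^*$ is isotropic, so $\dim W\le r$. Since $\Gamma$ is discrete of rank $2r$ in $W$, the quotient $W/\Gamma$ is compact. By Chow's theorem its image in $\Pic^0Z$ is an abelian subvariety, so it lies in $B$. Therefore $\alpha$ belongs to $\wedge^2H^1(\Alb Z)=H^2(\Alb Z)$. It maps to zero in $\wedge^2\operatorname{Lie}B=H^2(\Alb Z,\cO)$, so it lies in $\NS(\Alb Z)$.
\end{proof}

We need two known facts about a seminormal connected projective variety $Z$. First, $\Pic^0Z$ is semi-abelian \cite{Ge}. Secondly, the map $H^1(Z,\C)\to H^1(Z,\cO)$ kills the term $F^1$ of the Hodge filtration. To see this, let $\underline\Omega^0_Z$ be the Du Bois complex. The projection of $H^1(Z,\C)$ onto $H^1(Z,\C)/F^1=H^1(Z,\underline\Omega_Z^0)$ factors through $H^1(Z,\cO)$ \cite{DB}. Seminormality gives $\mathcal H^0(\underline\Omega^0_Z)=\cO_Z$ \cite[Proposition 5.2]{Sa}, so $H^1(Z,\cO)\to H^1(Z,\underline\Omega^0_Z)$ is injective.

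\begin{prop}\label{semi}
For $Y$ integral or stable, $\beta$ induces an isomorphism $\Pic^0Y^{\sn}\to\Pic^0U^{\sn}$, and
\[
\NS U^{\sn}=\NS(\Alb Y^{\sn})\oplus\Theta .
\]
\end{prop}

\begin{proof}
Seminormalisation is a homeomorphism, so Theorem \ref{T3} describes the cohomology of $Z=U^{\sn}$. The group $\Pic^0Y^{\sn}$ is the quotient of $J$ by its unipotent part. Since $\Pic^0Z$ is semi-abelian, $\beta$ induces a homomorphism of semi-abelian varieties $\Pic^0Y^{\sn}\to\Pic^0Z$. It is bijective on fundamental groups by Theorem \ref{T3}(a). The fundamental group of a semi-abelian variety spans its Lie algebra, so the homomorphism is surjective. Its kernel is then connected and simply connected, hence unipotent, hence trivial. In particular $\Alb Z=\Alb Y^{\sn}$.

By Theorem \ref{T3}(b),
\[
\NS Z=\bigl(\NS Z\cap\wedge^2H^1(Z)\bigr)\oplus\Theta,
\]
and $\NS(\Alb Z)$ injects into the first summand. Let $\alpha$ belong to that summand. Every line bundle is a difference of very ample ones, so $\alpha\in F^1H^2(Z,\C)$. The cup product $\wedge^2H^1(Z)\to H^2(Z)$ is an injective morphism of mixed Hodge structures. By strictness, $\alpha\in F^1H^1\wedge H^1$. Thus $\alpha$ maps to zero in $\wedge^2H^1(Z,\cO)$, and Lemma \ref{alb} applies.
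\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{semi}, it suffices to recall that $U$ is seminormal when $Y$ is nodal. This is \cite[Theorem 4.2]{Sun} in the irreducible case, and the argument is local at the nodes. The stalk at a node of a sheaf of type $(n,\chi)$ is $\cO_y^{n-a}\oplus\mathfrak m_y^{\oplus a}$. By \cite{Fa}, the completed local rings of $R^{ss}$ are therefore, up to smooth factors, those of a product over the nodes of the schemes
\[
\{(P,P')\in M_a(\C)^2: PP'=P'P=0\}.
\]
These schemes are seminormal \cite{Sun}. Seminormality is preserved by products and can be tested on completed local rings \cite{GT}, and it passes to rings of invariants. So $U$ is seminormal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (c) is Proposition \ref{semi}.

(a) The family of Lemma \ref{curve} defines a morphism $a\colon Y\to U$. By \eqref{beta}, $a^*\circ\beta$ is the identity of $J$. Hence $\Pic^0U=J\times V$, where $V$ is the kernel of $a^*$. The group $V$ is connected, and it is simply connected by Theorem \ref{T3}(a). So it is a vector group. Every abelian subvariety of $J\times V$ lies in $J$, and therefore $\Alb U=\Alb Y$.

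(b) If $g=0$, then $\Alb Y^{\sn}=\Alb Y=0$. In this case $\Z\theta\subset\NS U\subset\NS U^{\sn}=\Z\theta$.

Assume $g\ge1$. Blowing up non-singular points of $S=Y\times Y$, we turn the rational map given by Lemma \ref{surface} into a morphism $s\colon S'\to U$. These blow-ups change neither $\Pic^0$ nor $H^*(\cO)$. By \eqref{beta}, $s^*\beta(t)$ and $t^{-1}\boxtimes t$ agree outside finitely many non-singular points of $S$. So they are equal in $\Pic^0S$.

Identify $W=H^1(Y,\cO)$ with a subspace of $H^1(U,\cO)$ by the differential of $\beta$. Then $s^*\xi=-\mathrm{pr}_1^*\xi+\mathrm{pr}_2^*\xi$ for $\xi\in W$. Consequently
\[
s^*(\xi\cup\eta)=\eta\otimes\xi-\xi\otimes\eta\in W\otimes W=H^2(S,\cO).
\]
It follows that the cup product $\wedge^2W\to H^2(U,\cO)$ is injective.

By Theorem \ref{T3}(a), $W$ contains the lattice $H^1(U)$. Let $\alpha\in\NS U\cap\wedge^2H^1(U)$. Its image in $H^2(U,\cO)$ is zero, so its image in $\wedge^2W$ is zero. Lemma \ref{alb} shows that $\alpha$ comes from $\NS(\Alb U)$. Now (b) follows from Theorem \ref{T3}(b).
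\end{proof}

\begin{cor}\label{one}
Let $Y$ be integral with $g_Y\ge2$, and let $n\ge2$. Then $U$ has Picard number one if and only if $\Alb Y=0$. This holds in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $g=0$.
\item[\rm(2)] $J_X$ is simple and there are $x,z\in X$ with $\pi(x)=\pi(z)$ and $x-z$ of infinite order in $J_X$.
\item[\rm(3)] $J_X$ is simple and $Y$ has a unibranch singular point.
\end{enumerate}
When $\Alb Y=0$, every non-constant morphism from $U$ to a projective variety is finite. In particular, the determinant $U'\to\Pic^dY$ does not extend to a morphism from $U$ to any projective compactification of $\Pic^dY$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{T2}(b), and case (1) is clear. Suppose that $J_X$ is simple and $\Alb Y\ne0$. Then $J_X\to\Alb Y$ is an isogeny. Its kernel contains $x-z$ whenever $\pi(x)=\pi(z)$, which excludes (2). Also $X\to\Alb Y$ is unramified and factors through $\pi$, which excludes (3).

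Suppose that $U$ has Picard number one and that a morphism from $U$ to a projective variety contracts a curve. The pull-back of an ample class is then numerically trivial. As $U$ is connected, the morphism is constant. Finally, $U'$ is non-empty by Lemma \ref{farey} and has dimension $n^2(g_Y-1)+1>g_Y$. So the determinant is non-constant and has fibres of positive dimension.
\end{proof}

\end{document}
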